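\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\procbox}[1]{\begin{center}\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\end{center}}

\begin{document}
\title{Batch-Dynamic Maximal Independent Set and Maximal Matching\\ in Constant MPC Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give randomized algorithms that maintain a maximal independent set (MIS) or a maximal matching in $O(1)$ rounds per batch of edge updates, in the Massively Parallel Computation model with $S=n^{\delta}$ words per machine and near-linear total memory. A batch may hold $S\cdot 2^{\Theta(\sqrt{\log n})}$ insertions and deletions, and the round bound holds with high probability against an adaptive adversary. For maximal matching, constant rounds were known for batches of size $S^{1-\eps}$, while batches of size $\Theta(S)$ took $O(\log\log n)$ rounds [Nowicki and Onak SODA'21]. For MIS, we know of no earlier constant-round batch-dynamic algorithm. Against an oblivious adversary, we can also process batches of size $S/\poly(\log n)$ in $O(1)$ expected rounds while sending only $\poly(\log n)$ words per update, amortized and in expectation. The matching results extend to hypergraphs of constant rank.
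\end{abstract}

\section{Introduction and related work}

Graphs that are too large for one machine are processed on clusters, and many of them keep changing while they are processed. On a cluster, a main cost is the number of times that the machines must synchronize. For several basic graph problems, it is believed that no constant number of rounds suffices to compute a solution from scratch. One may still hope to \emph{maintain} a solution with a constant number of rounds per batch of changes, even for large batches. In this paper we do so for the two classical symmetry-breaking problems, maximal independent set (MIS) and maximal matching. We first recall the model.

\paragraph{Massively parallel computation.} In the MPC model~\cite{KSV10,GSZ11}, the input is spread over machines with $O(S)$ words of memory each. In one round, each machine computes locally and then sends and receives $O(S)$ words. For a graph with $n$ vertices and $m$ edges, the most demanding standard regime has $S=n^{\delta}$ for a constant $\delta<1$, and total memory $\tO(m+n)$. Throughout, $\tO$ hides $\poly(\log n)$ factors.

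\paragraph{Batch-dynamic MPC algorithms.} Italiano et al.~\cite{ILMP19} introduced dynamic algorithms in this model and showed how to handle a single update in $O(1)$ rounds for several problems, including maximal matching. Dhulipala et al.~\cite{DDK20} maintain connectivity under batches of $S^{1-\eps}$ updates in $O(1)$ rounds, with communication nearly linear in the batch size. Nowicki and Onak~\cite{NO21} allow $\Theta(m)$ communication per round and ask how large the batches can be. They reach $\Theta(S)$ for minimum spanning forest and for 2-edge-connected components. Czumaj, Mishra, and Mukherjee~\cite{CMM24} treat connectivity and approximate matching with smaller total memory.

Thus there are two objectives for a constant-round algorithm: (A) batches at least as large as the local memory, and (B) communication proportional to the batch size.

\paragraph{MIS and maximal matching.} From scratch, both problems can be solved in $\sqrt{\log n}\cdot\poly(\log\log n)$ rounds when $S=n^\delta$~\cite{GU19}, and in $O(\log\log n)$ rounds when $S$ is near-linear in $n$~\cite{GGK18,BHH19}. In the former regime, component-stable algorithms need $\Omega(\log\log n)$ rounds under the one-versus-two-cycles conjecture~\cite{GKU19}.

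Nowicki and Onak~\cite{NO21} maintain a maximal matching under batches of $O(S^{1-\eps})$ updates in $O(\log(1/\eps))$ rounds. They run the static algorithm of~\cite{BHH19} around the vertices that the batch sets free. For batches of size $\Theta(S)$ this takes $O(\log\log n)$ rounds, so their work leaves objective (A) open for maximal matching. We are not aware of any constant-round batch-dynamic algorithm for MIS.

Against an oblivious adversary, both problems have fast sequential dynamic algorithms~\cite{BGS11,Sol16,BDH19,CZ19}. Work-efficient parallel versions were given for maximal matching by Ghaffari and Trygub~\cite{GT24} and by Blelloch and Brady~\cite{BB25}, and for MIS by Blelloch et al.~\cite{BBD26}. Simulating these in MPC gives small communication, but takes $\poly(\log n)$ rounds per batch.

\paragraph{Our result---constant rounds per batch.} We meet each of the two objectives, for both problems.

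\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
Let $S=n^{\delta}$ for a constant $\delta\in(0,1)$. With total memory $\tO(m+n)$, one can maintain an MIS, or a maximal matching in a hypergraph of constant rank, with either of the following guarantees.
\begin{enumerate}
\item[(A)] Against an adaptive adversary, a batch of $S\cdot 2^{\Theta(\sqrt{\log n})}$ updates takes $O(1)$ rounds with high probability.
\item[(B)] Against an oblivious adversary, a batch of $S/\poly(\log n)$ updates takes $O(1)$ rounds in expectation, and the expected amortized communication is $\poly(\log n)$ words per update.
\end{enumerate}
\end{theorem}

Part (A) comes from a reduction that works for every batch size $k$: in $O(1)$ rounds, a batch of $k$ updates reduces to one static instance of size $\tO(k)$, however large and dense the graph is (Theorem~\ref{thm:reduction}). Conversely, a single batch can insert any static instance with $k$ edges, as observed in~\cite{NO21}. So the two tasks have the same round complexity, up to a polylogarithmic factor in the instance size. In particular, constant rounds for batches of size $S^{1+\eps}$ would give a constant-round static algorithm for graphs polynomially larger than a machine.

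The algorithm for (A) has two costs. Its total memory and its communication per round exceed those of~\cite{NO21} by a polylogarithmic factor, and its solution may change completely from one batch to the next. The algorithm for (B) makes only $\poly(\log n)$ changes to the solution per update, amortized and in expectation.

\section{Preliminaries}

We fix constants $\delta\in(0,1]$ and $r\ge2$, set $S=n^\delta$, and assume that $n$ is large. Logarithms are in base two. ``With high probability'' means with probability at least $1-n^{-a}$ for any desired constant $a$. We write $C$ for a sufficiently large constant.

\paragraph{Update model.} The input is a simple graph, or a simple hypergraph whose edges have at most $r$ vertices, on a fixed set of $n$ vertices. It starts with no edges and never has more than $m$ edges. It undergoes $\poly(n)$ batches, each a nonempty set of distinct edges to insert or delete. We write $G_t$ for the input after batch $t$, and call it a \emph{snapshot}. The algorithm must produce a solution for $G_t$ before it sees batch $t+1$. We allow $\poly(\log n)$ rounds and $\tO(n)$ communication for initialization on the edgeless graph $G_0$.

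An \emph{oblivious} adversary fixes all batches in advance. An \emph{adaptive} adversary chooses each batch after seeing all earlier solutions. Neither sees the algorithm's coins.

\paragraph{MPC primitives.} Sorting and prefix sums on $X\le\poly(n)$ words take $O(1)$ rounds and $O(X)$ memory and communication~\cite{Goo99,GSZ11}. The same bounds follow for $X$ simultaneous reads or writes to arbitrary memory cells. Indeed, after sorting the requests and merging duplicates, a machine receives at most one request per cell that it stores, and prefix sums copy the answers back to the duplicates. We use these primitives without further comment.

\paragraph{Conflict graphs.} We treat both problems as MIS in a \emph{conflict graph} $\Gamma$, whose vertices we call \emph{items}. The closed neighborhood of an item or a set of items is denoted by $\Nb[\cdot]$.
\begin{itemize}
\item For MIS, $\Gamma$ is the input graph. The \emph{size} of a set $U$ of items is $|U|$ plus the number of edges inside $U$. The \emph{difference} of two snapshots is the set of edges present in exactly one of them.
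\item For matching, the items are the edges, and two items are adjacent if they intersect. Every insertion creates a new item, even if the same edge was present at some earlier time. The \emph{size} of $U$ is $|U|$. The \emph{difference} of two snapshots is the set of items present in exactly one of them.
\end{itemize}
In both cases, the instance induced by a set of size $s$ is described by $O(s)$ words. Let $N$ be the power of two in $[2n^r,4n^r)$. Any two snapshots together have at most $N$ items.

\paragraph{Static algorithm for small instances.} We need to solve instances that are somewhat larger than one machine. We use Luby's algorithm~\cite{Lub86}. In one iteration, every vertex draws a random value from $\{1,\dots,N^4\}$. The vertices whose value is strictly smaller than those of all their neighbors join the independent set, and are removed together with their neighbors.

\begin{theorem}[\cite{Lub86,MRSZ11}]\label{thm:luby}
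In a graph with at most $N$ vertices, one iteration removes at least a third of the edges in expectation.
\end{theorem}

(The fraction is one half when the values are distinct~\cite{MRSZ11}, and a tie has probability at most $N^{-2}$.)

The next theorem adapts to our memory regime a Congested Clique result of Censor-Hillel et al.~\cite{CEFH25}, which builds on the routing method of Chechik and Zhang~\cite{CZ22}. Its first step is the standard sparsification by greedy sampling~\cite{ACG15}, and its last step is a partition-based join in the style of~\cite{AU10}.

\begin{theorem}\label{thm:static}
For every constant $\gamma>0$ there is a constant $c>0$ such that, for $L=2^{\lceil c\sqrt{\log n}\rceil}$, any instance of size at most $SL$ can be solved in $O(1)$ rounds with total memory $O(Sn^{\gamma})$, with high probability. A failure is always detected.
\end{theorem}

\begin{proof}
\emph{Reducing the degrees.} Sample each item with probability $1/L$. The expected size of the sample is at most $S$. Among $C\log N$ independent samples, one has size at most $2S$ with high probability. Send it to one machine, compute its greedy MIS in order of identifiers, and remove the chosen items and all their neighbors from the instance.

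Fix one of the samples and an item $x$, and reveal the sample in order of identifiers. Whenever we reach an item of $\Nb[x]$ that has no chosen neighbor yet, it is chosen with probability $1/L$, and then $x$ is removed. Each item of $\Nb[x]$ that remains at the end gave such an opportunity. Hence $x$ remains, with more than $L^2$ remaining items in $\Nb[x]$, with probability at most $(1-1/L)^{L^2}\le e^{-L}$. We take a union bound over items and samples. The remaining conflict graph then has at most $SL$ vertices and closed neighborhoods of at most $L^2$ vertices, and we write it out explicitly.

\emph{Reducing the size.} Let $R=2\lceil 3\log_{3/2}L\rceil$. By Theorem~\ref{thm:luby}, $R/2$ iterations of Luby's algorithm bring the expected number of edges from at most $SL^3$ to at most $S$. Among $C\log N$ independent executions, one leaves at most $2S$ edges with high probability. We adopt that execution, add the isolated vertices that it leaves, and finish on one machine. The state of a vertex after $R/2$ iterations depends only on the edges and random values within distance $R$. So it suffices to collect all balls of radius $R$.

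\emph{Collecting the balls.} Pad each closed neighborhood list to length $L^2$ by repeating an entry. Split the vertices into $L^4$ parts of at most $\lceil S/L^3\rceil$ vertices each. The lists of one part take $O(S/L)$ words, so any $R\le L$ parts fit on a machine. We use one machine for each sequence of parts $a_0,\dots,a_{R-1}$ and each sequence of list positions $b_0,\dots,b_{R-1}$. This machine reads the $R$ parts. From every vertex $v_0$ of part $a_0$, it follows the walk in which $v_{j+1}$ is entry $b_j$ of the list of $v_j$, and it abandons the walk if $v_j$ is not in part $a_j$. For each completed walk it outputs $(v_0,v_R)$.

Each list contains its own vertex, so every pair at distance at most $R$ is output by some machine. We sort the pairs, remove duplicates, and read the lists and random values of each ball. There are $L^{6R}$ machines for the walks, and each ball takes $L^{O(R)}$ words. Since $L^{O(R)}=2^{O(\log^2L)}=n^{O(c^2)}$, for small enough $c$ each ball fits on a machine and the total memory is $O(Sn^\gamma)$. Every possible failure is the violation of a size bound, which we can test.
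\end{proof}

\section{Algorithm}

\subsection{Intuition and overview}

The natural way to process a batch is to repair the previous solution. The trouble is the size of the repair. Deleting $k$ matched edges frees $2k$ vertices, which may span $\Theta(k^2)$ edges. For MIS it is worse: one insertion may expel a vertex that was the only neighbor in the MIS of most of the graph.

Sequential dynamic algorithms avoid this by keeping the solution random. An item that is responsible for $D$ others should have been chosen with probability about $1/D$, so that an update is unlikely to hit it~\cite{BGS11}. For MIS, the $D$ released vertices may span $D^2$ edges, but an insertion expels a vertex only if \emph{both} of its endpoints were chosen, which has probability about $1/D^2$~\cite{BDH19,CZ19}. With such a solution, $k$ updates leave an instance of expected size $\tO(k)$. However, an arbitrary repair destroys this property, and the known ways to restore it take many rounds.

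\paragraph{Separating the output from the random solution.} We never restore the property for the solution that we output. Instead, we compute random solutions in the background, a few rounds per batch, as in global rebuilding~\cite{Ove83}. Such a solution is $\poly(\log n)$ batches out of date when it is ready. This only enlarges the repair by a polylogarithmic factor, and Theorem~\ref{thm:static} absorbs that factor. After each batch we repair the stale solution afresh, and we discard the previous repair.

For objective (A), every background solution is used for a single batch, which resembles sketch switching in robust streaming~\cite{BJWY20}. An adaptive adversary then learns about a solution only when it is no longer needed. For objective (B), we cannot afford to compute background solutions from scratch. We fix their coins once, and show that an update changes only a small part of the whole computation.

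\subsection{General structure: runs, levels, and repairs}

\subsubsection{The marking process}

Our random solutions come from marking items with a probability that doubles from phase to phase, and keeping the marked items that have no marked neighbor. Ghaffari and Trygub~\cite{GT24} use this rule to select matching edges in parallel. We run it with smaller probabilities, which makes it stable under updates (Lemma~\ref{lem:stable}).

Let $\lambda$ be the least power of two that is at least $\log^2N$. There is one phase for each $D=N,N/2,\dots,1$, in this order, and each phase has $C\lambda\log N$ steps. The total number of steps is
$$\tau=C\lambda\log N\,(\log N+1)=O(\lambda^2)=O(\log^4n).$$
Let $D_i$ be the value of $D$ in step $i$, and let $q_i=1/(\lambda D_i)$. Note that $q_i$ is nondecreasing in $i$.

\procbox{\textbf{Procedure \texttt{run}($\Gamma$).} Let $A_1$ be the set of all items. For $i=1,\dots,\tau$:
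\begin{enumerate}
\item Mark every item independently with probability $q_i$.
\item Let $P_i$ be the set of marked items of $A_i$ that have no marked neighbor in $A_i$.
\item Set $A_{i+1}=A_i\setminus\Nb[P_i]$.
\end{enumerate}}

The items of $A_i$ are \emph{alive} in step $i$. The items of $P=\bigcup_iP_i$ are the \emph{pivots}, and they form an independent set. The \emph{level} $\ell(x)$ is the largest $i\le\tau+1$ with $x\in A_i$. We write $\Nb_i[x]=\Nb[x]\cap A_i$ for $x\in A_i$, and $\Nb_i[x]=\emptyset$ otherwise.

One step takes $O(1)$ rounds, with memory and communication linear in the instance. For matching we do not build $\Gamma$: it is enough to count the marked alive edges at each vertex. We can also solve any instance by repeating \texttt{run} on $A_{\tau+1}$, with fresh coins, until nothing is left. We call this the \emph{fallback}.

\subsubsection{Repairing a stale run}

\procbox{\textbf{Procedure \texttt{residual}.} The input is a run on an old snapshot, and the difference $F$ between that snapshot and the current one.
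\begin{enumerate}
\item Form the set $P^-$ of \emph{dropped} pivots. For matching, these are the deleted pivots. For MIS, for each inserted edge between two pivots, drop the endpoint of larger level, breaking ties by identifier.
\item Let $I=P\setminus P^-$. Let $U$ be the set of current items that are neither in $I$ nor currently adjacent to $I$. Return $I$ and the current instance induced by $U$.
\end{enumerate}}

The set $I$ is independent in the current conflict graph. Hence $I$ together with any solution for $U$ is a solution for the current snapshot.

\subsection{The update algorithm for large batches}\label{sec:large}

For every batch $t$ there is a group $\mathcal R_t$ of $C\log N$ runs on the snapshot $G_{\max(t-\tau,0)}$. All runs have independent coins, and each keeps its own copy of its snapshot. The groups $\mathcal R_1,\dots,\mathcal R_\tau$ are computed during initialization.

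\procbox{\textbf{Processing batch $t$.}
\begin{enumerate}
\item Apply the batch, and start the group $\mathcal R_{t+\tau}$ on $G_t$.
\item Advance every unfinished run by one step, all in parallel.
\item Apply \texttt{residual} to every run of $\mathcal R_t$, in parallel. Select a run for which $U$ has the smallest size.
\item Solve this $U$ with a static algorithm, using the fallback if that fails. Output the result together with $I$, and discard $\mathcal R_t$.
\end{enumerate}}

\subsection{The update algorithm with small communication}\label{sec:small}

Here each item receives its $\tau$ coins once, when it is created, and all runs use these coins. Thus every snapshot determines one run.

\subsubsection{Data structures}

Call an edge of the input \emph{alive} in step $i$ if it belongs to $A_i$ (for matching), or if both its endpoints do (for MIS). A \emph{stored run} consists of the following, for every $i\le\tau+1$, where $P_{\tau+1}=\emptyset$:
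\begin{itemize}
\item for each item, flags for membership in $A_i$ and in $P_i$;
\item for each vertex, an array of its incident edges that are alive in step $i$;
\item for matching, for each vertex, a pointer to the edge of $P_i$ that contains it, if there is one.
\end{itemize}
This takes $\tO(m+n)$ words. We can list $\Nb_i[x]$ with $O(|\Nb_i[x]|)$ simultaneous reads.

Each edge records its positions in the arrays. So any number of array insertions and deletions take $O(1)$ rounds: we append new entries, and fill holes with entries from the end. Arrays are resized by doubling and halving, and are allocated from one free list per power-of-two size. This costs $O(1)$ amortized communication per operation. The record of a deleted edge is found in a parallel 2-3 tree~\cite{PVW83}, in which $b$ operations take $O(\log n)$ rounds and $\tO(b)$ communication.

\subsubsection{Updating a stored run}

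Suppose that we store the run on one snapshot and want the run on another, with difference $F$. Primes refer to the new run. Let $Z_i=A_i\sd A_i'$, so that $Z_1=F$ for matching and $Z_1=\emptyset$ for MIS. We log the changes to each array until the procedure ends, so both its old and its new content can be read.

\procbox{\textbf{Procedure \texttt{refresh}($F$).} Update the edge records, and the arrays and flags of $A_1$. Then do the following for $i=1,\dots,\tau$, where ``marked'' refers to step $i$.
\begin{enumerate}
\item Let $X_i$ consist of the marked items of $Z_i$ and, for MIS, the endpoints of each edge of $F$ whose two endpoints are both marked.
\item Let $Y_i$ be the set of marked items in $\bigcup_{x\in X_i}(\Nb_i[x]\cup\Nb_i'[x])$. Decide which of them lie in $P_i'$ by reading their new neighborhoods. Update the flags and pointers of $P_i$.
\item Let $K_i$ consist of $Z_i$, of $\bigcup_{y\in Y_i}(\Nb_i[y]\cup\Nb_i'[y])$ and, for MIS, of the endpoints of each edge of $F$ that has a marked endpoint. Decide which items of $K_i$ lie in $A_{i+1}'$, by reading their new neighborhoods (for MIS) or the pointers at their vertices (for matching). This gives $Z_{i+1}$.
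\item Update the arrays and flags of $A_{i+1}$. For matching, only the edges in $Z_{i+1}$ are affected. For MIS, only the edges of $F$ and the edges in the old or new step-$i$ arrays of vertices in $Z_{i+1}$ are affected.
\end{enumerate}}

Each line reads any array at most once, and so takes $O(1)$ rounds and $O(m+n)$ memory. Hence two calls to \texttt{refresh} always finish within $T=O(\log^4n)$ rounds.

\subsubsection{Processing the batches}

We divide the batches into \emph{epochs} of $T$ batches, numbered from $0$. Let $H_e=G_{eT}$ be the snapshot at the start of epoch $e$, with $H_e=G_0$ for $e<0$. We keep two stored runs. Throughout epoch $e$, one of them is \emph{frozen} and holds the run on $H_{e-1}$. The other starts with the run on $H_{e-2}$. It is refreshed to $H_{e-1}$ and then to $H_e$, at the rate of one round per batch. At the end of the epoch, the two exchange roles.

\procbox{\textbf{Processing batch $t$ in epoch $e$.}
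\begin{enumerate}
\item Perform one round of the pending calls to \texttt{refresh}.
\item Sort the updates since $H_{e-1}$ to obtain the difference $F$ between $H_{e-1}$ and $G_t$. Apply \texttt{residual} to the frozen run, implemented as in Lemma~\ref{lem:local}.
\item If $U$ has size at most $S$, solve it on one machine. Otherwise use the fallback. The solution is the result together with $I$. Report how it differs from the previous solution.
\end{enumerate}}

\section{Analysis of the algorithms}

Both algorithms always output a correct solution, by the remark after \texttt{residual}. Our main theorem bounds their cost.

\begin{theorem}\label{thm:main}
Fix constants $\delta\in(0,1]$, $\gamma>0$, and $r\ge2$, and let $S=n^\delta$. The following hold for MIS in graphs, and for maximal matching in hypergraphs of rank $r$.
\begin{enumerate}
\item[(A)] There is a constant $c'>0$ such that, if every batch has at most $S\cdot2^{c'\sqrt{\log n}}$ updates, the algorithm of Section~\ref{sec:large} processes each batch in $O(1)$ rounds with high probability, against an adaptive adversary. Its total memory is $\tO(m+n)+O(Sn^\gamma)$.
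\item[(B)] Against an oblivious adversary, the algorithm of Section~\ref{sec:small} uses total memory $\tO(m+n)$, and expected communication $\tO(u)$ on any initial sequence of batches with $u$ updates in total. If every batch has at most $k$ updates, then each batch takes $O(1)$ rounds except with probability $O(k\log^8n/S)$, and takes $O(1+k\log^{12}n/S)$ rounds in expectation.
\end{enumerate}
\end{theorem}

For $\delta<1$, the choice $\gamma=1-\delta$ makes the memory in (A) equal to $\tO(m+n)$. We first bound the size of a repair. We then prove (A) in Section~\ref{sec:rounds} and (B) in Section~\ref{sec:comm}.

\subsection{The size of a repair}

\begin{definition}
A run is \emph{good} if $A_{\tau+1}=\emptyset$ and, for every step $i$ and item $x$, the set $\Nb_i[x]$ has at most $D_i$ items, of which at most $C\log N$ are marked in step $i$.
\end{definition}

\begin{lemma}\label{lem:good}
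A run on any graph with at most $N$ items is good with probability at least $1-N^{-10}$.
\end{lemma}

\begin{proof}
Suppose that all sets $\Nb_i[x]$ have at most $D$ items at the start of the phase with parameter $D$. This is true for the first phase. These sets only shrink, so the bound persists during the phase.

Consider a step $i$ of the phase, with $q=q_i$, and an item $x$ with $|\Nb_i[x]|>D/2$. For $y\in\Nb_i[x]$, consider the event that $y$ is the only marked item of $\Nb_i[x]\cup\Nb_i[y]$. It has probability at least $q(1-2Dq)\ge q/2$. It makes $y$ a pivot, and so removes $x$. The events for different $y$ are disjoint. Thus, whatever happened in earlier steps, $x$ is removed with probability at least $Dq/4=1/(4\lambda)$.

It follows that $x$ ends the phase alive, with more than $D/2$ alive items in $\Nb[x]$, with probability at most $(1-1/(4\lambda))^{C\lambda\log N}\le N^{-C/4}$. If this happens for no item, the assumption holds for the next phase. After the phase with $D=1$, it means that no item is alive, because $x\in\Nb[x]$.

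Finally, a set of at most $D_i$ items that is determined before step $i$ contains $j$ marked items with probability at most $(D_iq_i)^j\le2^{-j}$. We take $j=C\log N$ and a union bound over items and steps.
\end{proof}

In particular, the fallback solves an instance of size $s$ in $O(\tau)$ expected rounds, with $\tO(s)$ expected communication.

We next identify the items that may end up in $U$. In the following definition, levels and neighborhoods refer to the old run.

\begin{definition}
In a call to \texttt{residual}, the set $K$ of \emph{suspects} consists of:
\begin{enumerate}
\item[(i)] the items of $\Nb_{\ell(x)}[x]$, for each dropped pivot $x$;
\item[(ii)] for matching, the inserted items; for MIS, each vertex $y$ such that some deleted edge $xy$ has $x\in P_i$ and $y\in A_i$ for some $i$;
\item[(iii)] the items of $A_{\tau+1}$.
\end{enumerate}
The \emph{weight} of the call is $W=|F|+|K|$ for matching, and $W=|F|+\sum_{y\in K}|\Nb_{\ell(y)}[y]|$ for MIS.
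\end{definition}

\begin{lemma}\label{lem:repair}
We always have $U\subseteq K$, and the size of $U$ is at most $W$. If the two snapshots are independent of the coins of the run, then $\E[W]=O(1+|F|\log^4n)$.
\end{lemma}

\begin{proof}
Let $y$ be a current item outside $K$. By (ii) and (iii), it is an old item, and some pivot $x\in P_i$ removed it in step $i=\ell(y)$. By (i), $x$ is not dropped. By (ii), $x$ is equal to $y$ or still adjacent to $y$. So $y\notin U$.

For matching this bounds the size. For MIS, every edge inside $U$ is either in $F$ or is an old edge $yz$ with $\ell(y)\le\ell(z)$. In the latter case $z\in\Nb_{\ell(y)}[y]$. Since also $y\in\Nb_{\ell(y)}[y]$, the weight counts all vertices and edges of $U$.

We always have $W=O(N)$, so runs that are not good contribute $o(1)$ to the expectation. In a good run, (iii) is empty. We bound the contribution of each element of $F$ in a good run by a function of the coins alone, and then take its expectation. Recall that $q_iD_i=1/\lambda$.
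\begin{itemize}
\item For matching, an inserted item contributes one suspect. A deleted item contributes only if it lies in some $P_i$. Then it is marked in step $i$, and it contributes at most $D_i$. The expectation is at most $\sum_iq_iD_i=\tau/\lambda$.
\item For MIS, a deleted edge contributes only if one endpoint is in some $P_i$ and the other is in $A_i$. The latter then has level $i$, so it contributes at most $D_i$. The expectation is at most $\sum_i2q_iD_i=2\tau/\lambda$.
\item For MIS, an inserted edge contributes only if one endpoint is in $P_i$ and the dropped endpoint $x$ is in $P_j$, for some $i\le j$. The at most $D_j$ vertices of $\Nb_j[x]$ all have level $j$, so they contribute at most $D_j^2$. The two endpoints have independent coins, and $q_i\le q_j$. The expectation is therefore at most
$$\sum_{i\le j}2q_iq_jD_j^2\le2\tau^2/\lambda^2.$$
\end{itemize}
The lemma follows from $\tau/\lambda=O(\log^2n)$.
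\end{proof}

\subsection{Rounds}\label{sec:rounds}

\begin{theorem}\label{thm:reduction}
Let an adaptive adversary supply batches of at most $k$ updates, for any $k$. Lines 1--3 of the algorithm of Section~\ref{sec:large} take $O(1)$ rounds and $\tO(m+n)$ total memory. With high probability, the selected instance $U$ has size $O(k\log^8n)$.
\end{theorem}

\begin{proof}
At any time there are $O(\tau\log n)$ runs. Each uses $O(m+n)$ words and its own machines. A step of a run takes $O(1)$ rounds, and so does \texttt{residual} when we may sort both snapshots. This proves the first statement.

Fix $t$. The coins of a group affect no output before the batch in which that group is used. By induction on the batches, the outputs $1,\dots,t-1$ and the batches $1,\dots,t$ are functions of the adversary's coins, the coins of $\mathcal R_1,\dots,\mathcal R_{t-1}$, and the coins used in earlier executions of line 4. Condition on all of these. Then $G_t$ and the snapshot of $\mathcal R_t$ are fixed, and their difference has at most $\tau k$ elements. The runs of $\mathcal R_t$ are still independent and have their original distribution.

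By Lemma~\ref{lem:repair} and Markov's inequality, each of these runs gives an instance of size $O(\tau k\log^4n)=O(k\log^8n)$ with probability at least $1/2$. All $C\log N$ runs fail to do so with probability at most $N^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(A)]
Take $c$ and $L$ from Theorem~\ref{thm:static}, and set $c'=c/2$. By Theorem~\ref{thm:reduction}, with high probability the selected instance has size $O(S\sqrt L\log^8n)$, which is at most $SL$. In line 4 we solve it by Theorem~\ref{thm:static}. If the instance is larger than $SL$, we go directly to the fallback.
\end{proof}

\subsection{Communication}\label{sec:comm}

\subsubsection{Stability of the marking process}

We show that two runs with the same coins stay close. Losing a constant factor per step, or even per phase, would be too much. What saves us is a cancellation. An item that is alive in only one of the runs, and has $d$ neighbors, creates about $qd$ new differences in expectation in one step. It is also removed with probability about $qd$. A similar balance underlies the stability of random greedy MIS~\cite{CHK16,BBD26}.

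For a set $A$ of items, let $A^+$ be the set that stays alive after one step with probability $q=1/(\lambda D)$, starting from the alive set $A$. Call $A$ \emph{$D$-bounded} if $|\Nb[x]\cap A|\le D$ for all $x\in A$. In the next two claims, the two steps being compared use the same marks.

\begin{claim}\label{clm:item}
If $A$ and $B$ are $D$-bounded in the same graph, then $\E|A^+\sd B^+|\le(1+3/\lambda^2)\,|A\sd B|$.
\end{claim}

\begin{proof}
We can go from $A$ to $A\cap B$ and then to $B$ one item at a time, and all intermediate sets are $D$-bounded. By the triangle inequality, it suffices to treat $A=B\cup\{z\}$ with $z\notin B$. Let $z$ have $d\le D$ neighbors in $B$. There are three cases.

\emph{The item $z$ is unmarked.} The two steps have the same pivots, so only $z$ can lie in $A^+\sd B^+$, and it does not if one of its neighbors is a pivot. For each of the $d$ neighbors $y$, the event that $y$ is the only marked item of $(\Nb[z]\cup\Nb[y])\cap B$ has probability at least $q(1-2Dq)$. These events are disjoint, and each makes $y$ a pivot. So this case contributes at most $1-dq(1-2Dq)$ to the expectation.

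\emph{The item $z$ is marked and its $d$ neighbors are not.} The step on $A$ has the one additional pivot $z$, and only the $d$ neighbors can differ. This case contributes at most $qd$.

\emph{The item $z$ and some of its neighbors are marked.} The pivots of $A$ are the pivots of $B$ that are not adjacent to $z$. Every differing item, including $z$, lies in $\Nb[y]\cap A$ for some marked neighbor $y\in B$ of $z$. This case contributes at most $q\cdot dq\cdot D$.

The three contributions add up to $1+3dDq^2\le1+3/\lambda^2$.
\end{proof}

\begin{claim}\label{clm:edge}
Let $\Gamma'$ be $\Gamma$ with one more edge $xy$, and let $B$ be $D$-bounded in $\Gamma'$. The sets $B^+$ computed in $\Gamma$ and in $\Gamma'$ differ in at most $4q$ items in expectation.
\end{claim}

\begin{proof}
There is no difference unless $x,y\in B$ and at least one of them is marked. If exactly one is marked, the pivots are the same, and only the other endpoint can differ. If both are marked, only $x$ and $y$ can change their pivot status, and at most $2D$ items differ. The expectation is at most $2q+2Dq^2\le4q$.
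\end{proof}

\begin{lemma}\label{lem:stable}
Consider runs with the same coins on two fixed snapshots with difference $F$. For every $i\le\tau$, we have $\E|Z_i|=O(|F|)$ for matching, and $\E|Z_i|=O(|F|\,\tau q_i)$ for MIS.
\end{lemma}

\begin{proof}
Apply the elements of $F$ one at a time. Every intermediate conflict graph has at most $N$ items, so by the triangle inequality we may assume that $|F|=1$.

Let $\mathcal E_i$ be the event that the alive sets of both runs are $D_j$-bounded in every step $j<i$. Let $\zeta_i$ equal $|Z_i|$ if $\mathcal E_i$ holds, and $0$ otherwise. The coins of the steps before $i$ determine $A_i$, $A_i'$, and $\mathcal E_{i+1}$. Condition on these coins, and suppose that $\mathcal E_{i+1}$ holds, since otherwise $\zeta_{i+1}=0$.

For matching, both runs take place in the conflict graph of all their items, and they differ only in their initial alive sets. Claim~\ref{clm:item} gives
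$$\E[\zeta_{i+1}]\le(1+3/\lambda^2)\,\E[\zeta_i],\qquad\zeta_1=1.$$
For MIS, we may assume by symmetry that the primed run has the larger graph $\Gamma'$. Then $A_i'$ is also $D_i$-bounded in $\Gamma$. We compare the steps on $A_i$ and on $A_i'$ in $\Gamma$ by Claim~\ref{clm:item}, and the steps on $A_i'$ in $\Gamma$ and in $\Gamma'$ by Claim~\ref{clm:edge}. This gives
$$\E[\zeta_{i+1}]\le(1+3/\lambda^2)\,\E[\zeta_i]+4q_i,\qquad\zeta_1=0.$$
Since $\tau=O(\lambda^2)$, we have $(1+3/\lambda^2)^\tau=O(1)$. Hence $\E[\zeta_i]=O(1)$ for matching, and $\E[\zeta_i]=O(\sum_{j<i}q_j)=O(\tau q_i)$ for MIS. By Lemma~\ref{lem:good}, $\E|Z_i|\le\E[\zeta_i]+2N^{-9}$, and the last term is smaller than $q_1$.
\end{proof}

\subsubsection{Bounding the communication costs}

\begin{lemma}\label{lem:refresh}
Procedure \texttt{refresh}$(F)$ produces the run on the new snapshot. If the two snapshots are independent of the coins, its expected communication, apart from the resizing of arrays, is $\tO(1+|F|)$.
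\end{lemma}

\begin{proof}
For correctness we must show that $P_i\sd P_i'\subseteq Y_i$ and $Z_{i+1}\subseteq K_i$.

Let $x\in P_i\sd P_i'$. Then $x$ is marked, and it is alive in at least one run. If $x\in Z_i$, then $x\in X_i$ and so $x\in Y_i$. Otherwise $x$ is alive in both runs, and some marked item $y$ is an alive neighbor of $x$ in exactly one of them. Then $y\in Z_i$, or (for MIS) $xy\in F$. In either case $y\in X_i$, and so $x\in Y_i$.

Now let $x\in Z_{i+1}\setminus Z_i$. Then $x$ is alive in step $i$ of both runs, and is removed in exactly one of them, say by the pivot $y$. If $y\in P_i\sd P_i'$, then $y\in Y_i$ and so $x\in K_i$. Otherwise $y$ is a pivot in both runs, so $xy$ is an edge of $F$ with a marked endpoint. Again $x\in K_i$.

We turn to the cost. It is always $\tO(N)$, so by Lemma~\ref{lem:good} it suffices to bound it when both runs are good. Then $|Y_i|=O(|X_i|\log n)$. Let $f_i$ be the number of edges of $F$ with a marked endpoint for MIS, and let $f_i=0$ for matching. We have $|K_i|\le|Z_i|+2D_i|Y_i|+2f_i$. Lines 3 and 4 spend $O(\beta_i)$ per item of $K_i$, where $\beta_i=1$ for matching and $\beta_i=D_i$ for MIS. So iteration $i$ costs
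$$\tO\Bigl(1+|F|+\beta_i\bigl(|Z_i|+D_i|X_i|+f_i\bigr)\Bigr).$$
The marks of step $i$ are independent of $Z_i$. For matching, Lemma~\ref{lem:stable} gives $\E|Z_i|=O(|F|)$ and $\E|X_i|=q_i\E|Z_i|=O(|F|/D_i)$. For MIS, it gives $\E|Z_i|=\tO(|F|/D_i)$, and moreover
$$\E|X_i|\le q_i\E|Z_i|+2q_i^2|F|=\tO(|F|/D_i^2),\qquad\E[f_i]\le2q_i|F|=O(|F|/D_i).$$
In both cases each of the $\tau$ iterations costs $\tO(1+|F|)$ in expectation.
\end{proof}

\begin{lemma}\label{lem:local}
Given a stored run and $F$, procedure \texttt{residual} can compute $P^-$ and the instance induced by $U$ in $O(1)$ rounds, with $\tO(1+W)$ communication.
\end{lemma}

\begin{proof}
The level and pivot status of an item, and the pivot edge at a vertex, can be found with $O(\tau)$ simultaneous reads. So we obtain $P^-$ and the suspects of type (ii) directly from $F$. For type (iii), we let the stored run keep $A_{\tau+1}$ in one more array, which \texttt{refresh} updates together with the flags. The suspects of type (i) are read from the arrays. For MIS these reads are counted in $W$, because a dropped pivot is itself a suspect. For matching the pivots are disjoint, so each suspect is read at most $r$ times.

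By Lemma~\ref{lem:repair}, it remains to test the suspects. For matching, we discard those that were deleted, and check for each other suspect whether one of its vertices lies in a pivot that is not dropped. For MIS, every pivot that was adjacent to $y$ in the old snapshot has level at least $\ell(y)$, as otherwise it would have removed $y$ earlier. So all current neighbors of $y$ in $I$ can be found from $\Nb_{\ell(y)}[y]$ and $F$. The same lists and $F$ contain all edges inside $U$, as shown in the proof of Lemma~\ref{lem:repair}. Deleted edges are filtered out by sorting against $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(B)]
We store two runs and the last $O(T)$ batches, which takes $\tO(m+n)$ words. The adversary is oblivious, so Lemmas~\ref{lem:repair} and~\ref{lem:refresh} apply to all calls.

Each update contributes to the difference in at most two calls to \texttt{refresh} and at most $2T$ calls to \texttt{residual}. By Lemmas~\ref{lem:repair}, \ref{lem:refresh}, and~\ref{lem:local}, these calls cost $\tO(u)$ in expectation. Resizing the arrays adds a constant factor. Given $U$, solving it costs $\tO(W)$ in expectation, either on one machine or by the fallback.

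Each solution differs from the pivot set of the frozen run only in $P^-$ and in a subset of $U$, which are $O(W)$ known items. At the end of an epoch, the pivot set changes by the items whose pivot status was changed in the latest call to \texttt{refresh}. So the changes to the solution can be reported within the same bound.

Finally, suppose that batches have at most $k$ updates. Then $|F|\le2Tk$ in every call to \texttt{residual}, and $\E[W]=O(k\log^8n)$. A batch takes $O(1)$ rounds unless $W>S$, which has probability $O(k\log^8n/S)$ by Markov's inequality. In that case the fallback takes $O(\log^4n)$ rounds in expectation.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that an MIS and a maximal matching can be maintained in $O(1)$ MPC rounds per batch, either for batches larger than the local memory or with polylogarithmic communication per update. In terms of rounds, a batch of $k$ updates is no harder than a static instance of size $\tO(k)$, so any substantial increase in the batch size is now a question about static algorithms. Two dynamic questions remain.

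\begin{itemize}
\item[(1)] Our algorithm for adaptive adversaries relies on coins that the adversary has not seen. Is there a \emph{deterministic} constant-round algorithm for batches of size $\Theta(S)$, for either problem?
\item[(2)] Can one algorithm for maximal matching combine constant rounds, polylogarithmic communication per update, and an adaptive adversary? For MIS there is an obstacle, at least for algorithms whose local work is nearly linear in their communication: sequential combinatorial algorithms need $n^{1-o(1)}$ amortized time against an adaptive adversary, under the Boolean matrix multiplication hypothesis~\cite{BBF26}.
\end{itemize}

\end{document}
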